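\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\pt}{\partial_t}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the Couette threshold in $\R^2$]{A short proof of the stability threshold of Couette flow for the Boussinesq equations in $\R^2$}
\author{Claude}
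\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Wang and Yang showed that the Couette flow is asymptotically stable for the Boussinesq equations on $\R^2$ under vorticity and temperature perturbations of sizes $\nu^{\frac13+}$ and $\nu^{\frac23+}$. We give a short proof of their theorem, which also removes the weight on low horizontal frequencies from the hypothesis.

The proof rests on two observations. First, in $L^p$-based norms with $p$ close to $1$, the shear disperses the vorticity and the velocity decays almost like $t^{-1}$, so that no analysis of echoes is needed. Second, the equation for $\omega+\py\theta$ has no buoyancy term. One energy estimate then reaches the time $\nu^{-1/3}$, and one contraction argument covers all later times.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Boussinesq equations on the plane, with viscosity and thermal diffusivity both equal to $\nu\in(0,1]$:
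\begin{equation*}
\left\{\begin{array}{l}
\pt v-\nu\Delta v+v\cdot\nabla v+\nabla P=\vartheta e_2,\qquad \dv v=0,\\
\pt\vartheta-\nu\Delta\vartheta+v\cdot\nabla\vartheta=0.
\end{array}\right.
\end{equation*}
The Couette flow $(y,0)$ with a constant temperature $\vartheta_*$ is a steady state. Put $u=v-(y,0)$, $\omega=\py u^1-\px u^2$ and $\theta=\vartheta_*-\vartheta$. With $\cL=\pt+y\px-\nu\Delta$, the perturbation solves
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
\cL\omega+u\cdot\nabla\omega=\px\theta,\\
\cL\theta+u\cdot\nabla\theta=0,\\
u=K[\omega]:=(-\py,\px)(-\Delta)^{-1}\omega,\\
(\omega,\theta)|_{t=0}=(\omega_\ini,\theta_\ini).
\end{array}\right.
\end{equation}
The threshold problem, in the form given by Bedrossian--Germain--Masmoudi \cite{BGM}, asks for the smallest exponents $(\alpha,\beta)$ such that data of sizes $\nu^\alpha$ and $\nu^\beta$ in given norms lead to stability.

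On $\T\times\R$, Deng--Wu--Zhang \cite{DWZ} obtained $\alpha=\frac12$. Zhang--Zi \cite{ZZ} reached the pair $(\frac13,\frac56)$, and Niu--Zhao \cite{NZ} reached $(\frac13,\frac23)$. On $\R\times[-1,1]$ with Navier-slip conditions, the pairs $(\frac13,\frac56)$ and $(\frac13,\frac23+)$ were recently obtained by Zhang--Zhong--Zi \cite{ZZZ} and by Chen--Jin--Li--Miao \cite{CJLM}, respectively.

On $\R^2$, Chen--Wang--Yang \cite{CWY} proved the following theorem. Here and below, $\lambda(k)=\min\{1,|k|^{2/3}\}$.

\begin{Thm}\label{thm:main}
Let $0<\delta<1$ and $\frac{1-\delta}2<\epsilon<\frac12$. There are $c,\nu_0\in(0,1)$ and $C>0$ with the following property. If $0<\nu\le\nu_0$ and
\begin{equation}\label{eq:data}
\begin{aligned}
\|\jb{D_x,D_y}^6\jb{\tfrac1{D_x}}^4\omega_\ini\|_{L^2\cap L^1}&\le\nu^{\frac13+\delta},\\
\|\jb{D_x,D_y}^6\jb{\tfrac1{D_x}}^4\jb{D_x}\theta_\ini\|_{L^2\cap L^1}&\le\nu^{\frac23+2\delta},
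\end{aligned}
\end{equation}
then \eqref{eq:main} has a unique global solution, and for all $t\ge0$,
\begin{equation}\label{eq:goal}
\begin{aligned}
&\|e^{c\nu^{1/3}\lambda(D_x)t}\jb{D_x}\jb{\tfrac1{D_x}}^\epsilon\omega(t)\|_{L^2}\\
&\qquad+\nu^{-\frac13-\delta}\|e^{c\nu^{1/3}\lambda(D_x)t}\jb{D_x}^{\frac43}\jb{\tfrac1{D_x}}^\epsilon\theta(t)\|_{L^2}\le C\nu^{\frac13+\delta}.
\end{aligned}
\end{equation}
\end{Thm}

Our purpose is to give a short proof. We deduce Theorem \ref{thm:main} from a stronger statement.

\begin{Thm}\label{thm:strong}
Let $0<\gamma\le\frac12$ and $p=\frac2{2-\gamma}$. There is $c_\gamma\in(0,1)$ such that, if
\begin{equation}\label{eq:small}
\|\omega_\ini\|_{W^{4,p}}\le a,\qquad\|\theta_\ini\|_{W^{5,p}}\le a^2,\qquad 0<a\le c_\gamma\nu^{\frac{1+\gamma}3},
\end{equation}
then \eqref{eq:main} has a unique global solution. For all $t\ge0$ and $0\le\epsilon<\frac{1-\gamma}2$, it satisfies $\|u(t)\|_{L^\infty}\le C_\gamma a\jb t^{\gamma-1}$ and
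\begin{equation}\label{eq:strong}
\big\|e^{\nu^{1/3}\lambda(D_x)t}\jb{D_x}^{\frac43}\jb{\tfrac1{D_x}}^\epsilon(\omega,a^{-1}\theta)(t)\big\|_{L^2}\le C_{\gamma,\epsilon}\,a .
\end{equation}
\end{Thm}

\begin{Rem}\label{rem:class}
By a solution we mean a distributional solution, with the nonlinear terms in divergence form, such that $\omega,\theta\in L^\infty_{\rm loc}([0,\infty);L^2)$ and $\hat u\in L^\infty_{\rm loc}([0,\infty);L^1)$. Uniqueness holds in this class. It contains the class defined by \eqref{eq:goal}, by the Cauchy--Schwarz inequality and the fact that $(k^2+\eta^2)^{-1/2}\jb k^{-1}\jb{1/k}^{-\epsilon}\in L^2(\R^2)$ for $\epsilon>0$.
\end{Rem}

\begin{Rem}
The proof in \cite{CWY} builds on Wei--Zhang \cite{WZ} and Li--Liu--Zhao \cite{LLZ}. It separates the solution into a linear part and a remainder, and propagates six norms of the remainder up to time $\nu^{-1/6}$. It then uses three ghost multipliers, one of them designed for echoes, and divides each nonlinear term into several frequency regions. We need no decomposition of the solution, no ghost multiplier and no frequency regions. We do keep the idea, from \cite{WZ}, of using the transport structure only on an initial time interval.
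\end{Rem}

\begin{Rem}
Theorem \ref{thm:strong} does not require the data to vanish at $k=0$. Li--Liu--Zhao \cite[Remark 1.3]{LLZ} asked whether their weight $\jb{1/D_x}^4$ can be replaced by an assumption of $W^{m,1}$ type. Taking $\theta=0$ shows that this is so for the enhanced dissipation estimate of their main theorem, at every exponent above $\frac13$. We make no claim about the endpoint $(\frac13,\frac23)$, and we use the equality of the two diffusion coefficients, which is also assumed in \cite{CWY}.
\end{Rem}

\subsection{Known results for the Navier--Stokes equations}
For $\theta=0$, the following exponents are known to be admissible in spaces of finite regularity.
\begin{itemize}
\item On $\T\times\R$: $\frac12$ by Bedrossian--Vicol--Wang \cite{BVW}, and $\frac13$ by Masmoudi--Zhao \cite{MZ} and Wei--Zhang \cite{WZ}.
\item On $\R^2$: $\frac34$ by Wang--Wang \cite{WW}, who work with the Green's function; $\frac12+$ by Arbon--Bedrossian \cite{AB}; and $\frac13+$ by Li--Liu--Zhao \cite{LLZ}.
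\end{itemize}

\subsection{Two stabilizing effects}
We describe informally where the exponents come from, and where the ideas originate.

\subsubsection{Dispersion}
On the plane, the shear stretches a patch of vorticity of amplitude $a$ into a filament of length $t$ and thickness $t^{-1}$. The induced velocity is of size $a/t$, up to a logarithm. Gradients grow like $t$, so the nonlinearity acts at a rate of about $a$, and it is harmless as long as $at\ll1$. Lemma \ref{lem:disp} expresses this in $L^p$, with a loss $t^\gamma$. It requires regularity of only one of the two factors, and either factor will do. Transport and reaction terms therefore obey the same bound.

The tool is Klainerman's vector field method \cite{Kl}, in the form used for the decay of velocity averages in kinetic theory; see Bardos--Degond \cite{BD} and Smulevici \cite{Sm}. That dispersion weakens echoes in the whole space was shown for Vlasov equations by Bedrossian--Masmoudi--Mouhot \cite{BMM}. An estimate like \eqref{eq:slice} below is applied to the linear part of the solution in a channel in \cite{CJLM}.

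\subsubsection{Dissipation}
Treated by Duhamel's formula, a drift of size $a/t$ has relative size $a(\nu t)^{-1/2}$. This equals $at$ at the time
\[
T_0=\nu^{-1/3},
\]
where both are $a\nu^{-1/3}$. So we use an energy estimate before $T_0$ and Duhamel's formula after $T_0$.

Dissipation also controls the buoyancy. Since $[\py,\cL]=\px$, the unknown $q=\omega+\py\theta$ satisfies an equation without buoyancy term. The basic dissipation bound for $\nabla\theta$ then suffices to recover $\omega$ from $q$. The unknown $q$ is a close relative of $\omega-t\px\theta$, which is used (with the opposite sign convention) for the linear approximation in \cite{CJLM}. Another good unknown, for zero thermal diffusivity, is due to Masmoudi--Said-Houari--Zhao \cite{MSZ}.

\subsection{Notation and outline}
We write $D=-i\partial$ and $\jb z=(1+|z|^2)^{1/2}$. Frequencies are $\xi=(k,\eta)$ and $\zeta=(l,\sigma)$. The exponents $\gamma$ and $p$ are those of Theorem \ref{thm:strong}, so that
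\[
1<p\le\tfrac43,\qquad \tfrac1{p'}=\tfrac\gamma2,\qquad\tfrac1{p'}-\tfrac1p=1-\tfrac2p=\gamma-1 .
\]
Constants implicit in $\lesssim$ depend only on $\gamma$ and $\epsilon$. The smallness condition in \eqref{eq:small} reads $aT_0^{1+\gamma}\le c_\gamma$. In particular $aT_0\le1$.

Besides the H\"older and Hausdorff--Young inequalities, we use the following classical facts \cite{AF,He,St}.
\begin{itemize}
\item Convolution with $|x|^{-1/p}$ maps $L^p(\R)$ to $L^{1/(1-\gamma)}(\R)$ (Hardy--Littlewood--Sobolev).
\item The operator $\nabla K$ is bounded on $L^p(\R^2)$, and $(1-\Delta)^{-3}$ maps $L^p(\R^2)$ to $W^{6,p}(\R^2)$ (Calder\'on--Zygmund).
\item The space $W^{4,p}(\R^2)$ is a Banach algebra.
\item If $N\ge0$ is bounded on $[0,\tau]$ and $N(t)\le b+C\int_0^t(t-s)^{-1/2}N(s)\,ds$, then $N\le C'b$ with $C'=C'(C,\tau)$ (singular Gronwall lemma).
\end{itemize}

Section \ref{sec:2} reduces both theorems to three propositions. Section \ref{sec:3} contains the bounds for the Biot--Savart law and the linear propagator. Sections \ref{sec:4} and \ref{sec:5} treat the times before and after $T_0$.

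\section{Proof of the main theorem}\label{sec:2}

\subsection{Construction of the norms}
The vector fields
\[
\Gamma=(\Gamma_1,\Gamma_2)=(\px,\ \py+t\px)
\]
commute with $\cL$, $\nabla$ and $K$. They are the coordinate derivatives in the sheared variables, in which $f$ becomes $f^\sharp(x,y)=f(x+ty,y)$. At time $t$ we set
\[
\|f\|_{X^m}=\sum_{|\alpha|\le m}\|\Gamma^\alpha f\|_{L^p}=\|f^\sharp\|_{W^{m,p}} .
\]
Since $\py=\Gamma_2-t\Gamma_1$, and since $X^4$ is an algebra uniformly in $t$,
\begin{equation}\label{eq:basic}
\|\nabla f\|_{X^m}\lesssim\jb t\|f\|_{X^{m+1}},\qquad
\|(\py K[h])\,g\|_{X^4}\lesssim\|h\|_{X^4}\|g\|_{X^4}.
\end{equation}

Put $\xi_t=(k,\eta-kt)$, and let $\tilde f(\xi)=\hat f(\xi_t)$ be the Fourier transform of $f^\sharp$. Our second norm is
\[
\|f\|_{Y_t}=\|W_t\tilde f\|_{L^{p'}},\qquad W_t(\xi)=e^{\nu^{1/3}\lambda(k)t}\jb\xi^3 .
\]
For $t\le T_0$ the exponential is at most $e$, and the Hausdorff--Young inequality gives
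\begin{equation}\label{eq:HY}
\|f\|_{Y_t}\lesssim\|f\|_{X^3},\qquad\||D_x|^{1/3}f\|_{Y_t}\lesssim\|f\|_{X^4}\qquad(0\le t\le T_0).
\end{equation}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:strong}}
In the next three propositions we assume \eqref{eq:small}, with $c_\gamma$ small enough.

\begin{Prop}\label{prop:short}
System \eqref{eq:main} has a solution on $[0,T_0]$ with $\omega^\sharp,\theta^\sharp\in C([0,T_0];W^{3,p})$ and
\begin{equation}\label{eq:short}
\|\omega(t)\|_{X^3}+a^{-1}\|\theta(t)\|_{X^4}\lesssim a\qquad(0\le t\le T_0).
\end{equation}
\end{Prop}

\begin{Prop}\label{prop:long}
This solution extends to $[0,\infty)$, and
\begin{equation}\label{eq:long}
\|\omega(t)\|_{Y_t}+a^{-1}\|\theta(t)\|_{Y_t}\lesssim a\qquad(t\ge0).
\end{equation}
\end{Prop}

\begin{Prop}\label{prop:unique}
It is the only solution in the class of Remark \ref{rem:class}.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
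Let $r=\frac2{1-\gamma}$, so that $\frac12=\frac1r+\frac1{p'}$. By Plancherel's theorem and H\"older's inequality,
\[
\|e^{\nu^{1/3}\lambda(D_x)t}\jb{D_x}^{\frac43}\jb{\tfrac1{D_x}}^\epsilon f\|_{L^2}\lesssim\|\jb{\tfrac1k}^\epsilon\jb\xi^{-5/3}\|_{L^r}\|f\|_{Y_t}.
\]
The $L^r$ norm is finite because $\epsilon r<1$ and $r>2$. Thus \eqref{eq:long} implies \eqref{eq:strong}. The bound for $u$ follows from \eqref{eq:long} and Lemma \ref{lem:Y} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\gamma=\frac12-\epsilon$. Then $0<\gamma<\frac\delta2$ and $\epsilon<\frac{1-\gamma}2$. The operators $\jb{D_x}^{-1}$ and $\jb{1/D_x}^{-4}=(1-\jb{D_x}^{-2})^2$ are convolutions in $x$ with finite measures, and $L^1\cap L^2\subset L^p$. Hence \eqref{eq:data} gives
\[
\|\omega_\ini\|_{W^{6,p}}\le C_1\nu^{\frac13+\delta},\qquad\|\theta_\ini\|_{W^{6,p}}\le C_1\nu^{\frac23+2\delta}
\]
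with $C_1=C_1(\gamma)\ge1$. Set $a=C_1\nu^{\frac13+\delta}$. Then \eqref{eq:small} holds as soon as $C_1\nu^{\delta-\gamma/3}\le c_\gamma$, which determines $\nu_0$. Now \eqref{eq:strong} implies \eqref{eq:goal} for every $c\in(0,1)$.
\end{proof}

\section{Estimates of the linear operators}\label{sec:3}

\subsection{The Biot--Savart law}
The following lemma is the key estimate.

\begin{Lem}\label{lem:disp}
For all $t\ge0$,
\[
\|K[h]\,g\|_{L^p}\lesssim\jb t^{\gamma-1}\min\big\{\|h\|_{L^p}\|g\|_{X^1},\ \|h\|_{X^1}\|g\|_{L^p}\big\}.
\]
\end{Lem}

\begin{proof}
Write $\bar f(x)=\|f(x,\cdot)\|_{L^p(\R)}$. For $f\in C_c^\infty$ the integral of $\py|f|^p$ in $y$ vanishes, so
\[
(1+t)\frac d{dx}\bar f(x)^p=\int_\R(\Gamma_1+\Gamma_2)|f|^p\,dy .
\]
Integrating in $x$ and using H\"older's inequality gives $(1+t)\|\bar f\|_{L^\infty}^p\le p\|f\|_{X^1}^p$. This extends to $X^1$ by density. Interpolating with $\|\bar f\|_{L^p}=\|f\|_{L^p}$, we obtain
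\begin{equation}\label{eq:slice}
\|\bar f\|_{L^\infty}\lesssim\jb t^{-1/p}\|f\|_{X^1},\qquad\|\bar f\|_{L^{p'}}\lesssim\jb t^{\gamma-1}\|f\|_{X^1}.
\end{equation}

The kernel of $K$ has modulus $(2\pi)^{-1}(x^2+y^2)^{-1/2}$, whose $L^{p'}_y$ norm is a constant times $|x|^{-1/p}$. By H\"older's inequality in the vertical variable,
\[
|K[h](x,y)|\lesssim I(x):=\int_\R|x-x'|^{-1/p}\,\bar h(x')\,dx' .
\]
Since $\frac1p=(1-\gamma)+\frac1{p'}$, the Hardy--Littlewood--Sobolev inequality and \eqref{eq:slice} yield
\[
\|K[h]\,g\|_{L^p}\lesssim\|I\bar g\|_{L^p(\R)}\le\|I\|_{L^{1/(1-\gamma)}}\|\bar g\|_{L^{p'}}\lesssim\jb t^{\gamma-1}\|h\|_{L^p}\|g\|_{X^1}.
\]
For the other bound, split the integral $I$ at $|x-x'|=\jb t$. As $p'>p$,
\[
\|I\|_{L^\infty}\lesssim\jb t^{\frac1{p'}}\|\bar h\|_{L^\infty}+\jb t^{\frac1{p'}-\frac1p}\|\bar h\|_{L^p}\lesssim\jb t^{\gamma-1}\|h\|_{X^1}.\qedhere
\]
\end{proof}

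\begin{Cor}\label{cor:comm}
For $m\ge1$ and $|\alpha|\le4$,
\begin{align}
\|K[h]\,g\|_{X^m}&\le C_{m,\gamma}\jb t^{\gamma-1}\sum_{j=1}^m\|h\|_{X^j}\|g\|_{X^{m+1-j}},\label{eq:tame}\\
\big\|[\Gamma^\alpha,K[h]\cdot\nabla]g\big\|_{L^p}&\lesssim\jb t^\gamma\|h\|_{X^4}\|g\|_{X^4}.\label{eq:comm}
\end{align}
\end{Cor}

\begin{proof}
For \eqref{eq:tame}, expand by the Leibniz rule. Use the second bound of Lemma \ref{lem:disp} when no derivative falls on $h$, and the first bound otherwise.

The commutator in \eqref{eq:comm} is a linear combination of the terms $K[\Gamma^\beta h]\cdot\nabla\Gamma^{\alpha-\beta}g$ with $0\ne\beta\le\alpha$. Use the second bound when $|\beta|=1$ and the first when $|\beta|\ge2$. By \eqref{eq:basic}, the gradient costs one factor $\jb t$.
\end{proof}

The same decay holds on the Fourier side.

\begin{Lem}\label{lem:Y}
For all $t\ge0$,
\[
\|\widehat{K[h]}\|_{L^1}\lesssim\jb t^{\gamma-1}\|h\|_{Y_t},\qquad\|K[h]\,g\|_{Y_t}\lesssim\jb t^{\gamma-1}\|h\|_{Y_t}\|g\|_{Y_t}.
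\]
\end{Lem}

\begin{proof}
Completing the square, we have $|\zeta_t|^2=\jb t^2(l-t\sigma\jb t^{-2})^2+\sigma^2\jb t^{-2}$. Hence
\[
\int_\R|\zeta_t|^{-p}\,dl=C_p\jb t^{p-2}|\sigma|^{1-p}.
\]
Since $p<2$, the integral $\int_\R|\sigma|^{1-p}\jb{\sigma-\eta}^{-3p}d\sigma$ is bounded uniformly in $\eta$. Therefore
\begin{equation}\label{eq:J}
\sup_{\xi\in\R^2}\big\||\zeta_t|^{-1}\jb{\xi-\zeta}^{-3}\big\|_{L^p_\zeta}\lesssim\jb t^{1-\frac2p}=\jb t^{\gamma-1}.
\end{equation}
As $|\widetilde{K[h]}(\zeta)|=|\zeta_t|^{-1}|\tilde h(\zeta)|$, the first estimate follows from \eqref{eq:J} at $\xi=0$.

The function $\lambda$ is subadditive, and $\jb\xi^3\lesssim\jb\zeta^3+\jb{\xi-\zeta}^3$. With $H=W_t|\tilde h|$ and $G=W_t|\tilde g|$, H\"older's inequality and \eqref{eq:J} give
\begin{align*}
W_t(\xi)\big|\widetilde{K[h]g}(\xi)\big|&\lesssim\int_{\R^2}\frac{\jb\zeta^{-3}+\jb{\xi-\zeta}^{-3}}{|\zeta_t|}H(\zeta)G(\xi-\zeta)\,d\zeta\\
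&\lesssim\jb t^{\gamma-1}\big(H^{p'}*G^{p'}\big)(\xi)^{1/p'} .
\end{align*}
Taking the $L^{p'}_\xi$ norm proves the second estimate.
\end{proof}

\subsection{Kelvin's propagator}
Let $S(t,s)$ be the solution operator of $\cL f=0$ from time $s$ to time $t=s+\tau$. Since $\widetilde{\cL f}=(\pt+\nu|\xi_t|^2)\tilde f$, it multiplies $\tilde f$ by $e^{-Q}$, where \cite{Ke}
\begin{equation}\label{eq:Q}
Q=\nu\int_s^t|\xi_r|^2dr=\nu\tau\Big(k^2+\big(\eta-ks-\tfrac{k\tau}2\big)^2+\frac{k^2\tau^2}{12}\Big)\ge\frac{\nu\tau|\xi_s|^2+\nu k^2\tau^3}{18}.
\end{equation}
The operator $S(t,s)$ commutes with $\px$. If $\cL f=-\dv F$, Duhamel's formula reads
\begin{equation}\label{eq:duh}
f(t)=S(t,t_0)f(t_0)-\int_{t_0}^tS(t,s)\dv F(s)\,ds ,
\end{equation}
and the divergence at time $s$ has symbol $i\xi_s$.

\begin{Lem}\label{lem:S}
For $t>s\ge0$ and $\tau=t-s$,
\begin{align*}
\|S(t,s)f\|_{Y_t}&\lesssim\|f\|_{Y_s},\\
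\tau\|S(t,s)\px f\|_{Y_t}&\lesssim T_0\||D_x|^{1/3}f\|_{Y_s},\\
\|S(t,s)\dv F\|_{Y_t}&\lesssim(\nu\tau)^{-1/2}\|F\|_{Y_s},\\
\tau\|S(t,s)\px\dv F\|_{Y_t}&\lesssim\nu^{-1}\tau^{\gamma-1}\|F\|_{Y_s}.
\end{align*}
\end{Lem}

\begin{proof}
Put $A=\nu\tau|\xi_s|^2$ and $B=\nu k^2\tau^3$. By \eqref{eq:Q},
\[
\frac{W_t}{W_s}\,e^{-Q}\le e^{B^{1/3}-(A+B)/18}\lesssim e^{-(A+B)/20}.
\]
The exponential absorbs powers of $A$ and $B$. So the four bounds follow from
\[
\tau|k|=T_0|k|^{\frac13}B^{\frac13},\qquad|\xi_s|=(\nu\tau)^{-\frac12}A^{\frac12},\qquad\tau|k||\xi_s|\le\nu^{-1}\min\{A,\tau^{-1}(AB)^{\frac12}\},
\]
together with $\min\{1,\tau^{-1}\}\le\tau^{\gamma-1}$.
\end{proof}

\section{Energy estimate on the short time scale $t\le T_0=\nu^{-\frac13}$}\label{sec:4}

In this section, $f$ is called \emph{smooth} if $f^\sharp$ is $C^1$ in time with values in $W^{m,p}$ for every $m$. A subscript $\tau$ indicates a norm over the time interval $[0,\tau]$.

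\subsection{The $L^p$ estimate}
We first recall the energy inequality for advection and diffusion.

\begin{Lem}\label{lem:energy}
Let $u$ be bounded and divergence free. If $f$ is real and smooth and $\cL f+u\cdot\nabla f=R$ on $[0,\tau]$, then
\[
\|f\|_{L^\infty_\tau L^p}+\nu^{\frac12}\|\nabla f\|_{L^2_\tau L^p}\lesssim b:=\|f(0)\|_{L^p}+\|R\|_{L^1_\tau L^p}.
\]
\end{Lem}

\begin{proof}
Let $M=\|f\|_{L^\infty_\tau L^p}$. Work in the sheared variables, where the term $y\px$ is absent. Test the equation with $(f^2+\kappa^2)^{p/2-1}f$ and let $\kappa\to0$. The drift contributes nothing, and for $t\le\tau$ we get
\[
\frac1p\|f(t)\|_{L^p}^p+\nu(p-1)\int_0^t\!\!\int_{\{f\ne0\}}|f|^{p-2}|\nabla f|^2\le M^{p-1}b .
\]
Hence $M\le pb$. Since $\nabla f=0$ almost everywhere on $\{f=0\}$, H\"older's inequality gives
\[
\|\nabla f\|_{L^p}^2\le M^{2-p}\int_{\{f\ne0\}}|f|^{p-2}|\nabla f|^2 .
\]
Thus $\nu\|\nabla f\|_{L^2_\tau L^p}^2\lesssim Mb\lesssim b^2$.
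\end{proof}

\begin{Lem}\label{lem:apriori}
Assume \eqref{eq:small}. Every smooth solution of \eqref{eq:main} satisfies \eqref{eq:short} on the part of $[0,T_0]$ where it exists.
\end{Lem}

\begin{proof}
Let $q=\omega+\py\theta$. Applying $\py$ to the temperature equation gives
\[
(\cL+u\cdot\nabla)\py\theta=-\px\theta-\py u\cdot\nabla\theta .
\]
Add this to the vorticity equation. The terms $\pm\px\theta$ cancel, and for $|\alpha|\le4$ we obtain
\begin{equation}\label{eq:q}
\begin{aligned}
(\cL+u\cdot\nabla)\Gamma^\alpha q&=-[\Gamma^\alpha,u\cdot\nabla]q-\Gamma^\alpha(\py u\cdot\nabla\theta),\\
(\cL+u\cdot\nabla)\Gamma^\alpha\theta&=-[\Gamma^\alpha,u\cdot\nabla]\theta .
\end{aligned}
\end{equation}
For $\tau\le T_0$ define
\[
\cE=\cE(\tau)=\|q\|_{L^\infty_\tau X^4}+a^{-1}\big(\|\theta\|_{L^\infty_\tau X^4}+\nu^{\frac12}\|\nabla\theta\|_{L^2_\tau X^4}\big).
\]
We have $a\nu^{-1/2}=aT_0^{3/2}\le T_0^{1/2}$ and $\omega=q-\py\theta$. Consequently
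\begin{equation}\label{eq:om}
\|\nabla\theta\|_{L^2_\tau X^4}+\|\omega\|_{L^2_\tau X^4}\lesssim T_0^{\frac12}\cE,\qquad\|\omega\|_{L^1_\tau X^4}\lesssim T_0\,\cE .
\end{equation}
Apply Lemma \ref{lem:energy} to \eqref{eq:q}. Bound the commutators by \eqref{eq:comm} and the remaining term by \eqref{eq:basic}. With \eqref{eq:om}, this gives
\[
\cE\lesssim a+T_0^\gamma\|\omega\|_{L^1_\tau X^4}\,\cE+\|\omega\|_{L^2_\tau X^4}\|\nabla\theta\|_{L^2_\tau X^4}\lesssim a+T_0^{1+\gamma}\cE^2 .
\]
The function $\cE(\tau)$ is continuous, $\cE(0)\le3a$, and $aT_0^{1+\gamma}\le c_\gamma$. If $c_\gamma$ is small, a continuity argument yields $\cE\lesssim a$. Finally, by \eqref{eq:basic},
\[
\|\omega\|_{X^3}\lesssim\|q\|_{X^3}+T_0\|\theta\|_{X^4}\lesssim(1+aT_0)\cE\lesssim a .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:short}}
What remains is standard local theory, in which constants may depend on $\nu$. In the sheared variables, $S(t,s)$ is convolution with a Gaussian probability density. It therefore does not increase the $X^m$ norms. By \eqref{eq:Q}, $S(t,s)\dv$ has norm at most $C(t-s)^{-1/2}$ between the same spaces.

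Write \eqref{eq:main} in the form \eqref{eq:duh}, with $F=u\omega-\theta e_1$ for $\omega$ and $F=u\theta$ for $\theta$. By \eqref{eq:tame} and the contraction principle, data in $W^{m,p}$, $m\ge3$, give a solution with $\omega^\sharp,\theta^\sharp$ continuous in $W^{m,p}$. It exists for as long as its $X^m$ norm stays bounded. For $m\ge4$, the right side of \eqref{eq:tame} is linear in the $X^m$ norms once the $X^{m-1}$ norms are bounded. By the singular Gronwall lemma and induction on $m$, the solution therefore continues for as long as its $X^3$ norm stays bounded.

Now mollify the data, which preserves \eqref{eq:small}. The corresponding solutions are smooth. By Lemma \ref{lem:apriori}, they exist on $[0,T_0]$ and satisfy \eqref{eq:short} uniformly. Apply \eqref{eq:tame} with $m=3$ and the singular Gronwall lemma to their differences. This shows that, in the sheared variables, they converge in $C([0,T_0];W^{3,p})$. The limit solves \eqref{eq:main}, and it satisfies \eqref{eq:short} by weak lower semicontinuity. \qed

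\section{Estimates on the long time scale $t\ge T_0=\nu^{-\frac13}$}\label{sec:5}

\subsection{Proof of Proposition \ref{prop:long}}
For $t\le T_0$, the bound \eqref{eq:long} follows from \eqref{eq:short} and \eqref{eq:HY}.

For $t\ge T_0$, insert Duhamel's formula for $\theta$ into the buoyancy term of Duhamel's formula for $\omega$. Since $S(t,r)\px S(r,s)=S(t,s)\px$, system \eqref{eq:main} is equivalent to
\begin{align*}
\omega(t)&=S(t,T_0)\big[\omega(T_0)+(t-T_0)\px\theta(T_0)\big]\\
&\qquad-\int_{T_0}^tS(t,s)\big[\dv(u\omega)+(t-s)\px\dv(u\theta)\big](s)\,ds,\\
\theta(t)&=S(t,T_0)\theta(T_0)-\int_{T_0}^tS(t,s)\dv(u\theta)(s)\,ds .
\end{align*}
Write this as $U=U^0+\mathcal B(U,U)$ for $U=(\omega,\theta)$. Here $\mathcal B(U_1,U_2)$ consists of the integral terms, with $u=K[\omega_1]$ and $(\omega,\theta)=U_2$. We solve this equation in the Banach space $Z$ with norm
\[
\|U\|_Z=\sup_{t\ge T_0}\big(\|\omega(t)\|_{Y_t}+a^{-1}\|\theta(t)\|_{Y_t}\big).
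\]

The first two bounds of Lemma \ref{lem:S}, with \eqref{eq:HY} and \eqref{eq:short}, give
\[
\|U^0\|_Z\lesssim\|\omega(T_0)\|_{X^3}+(T_0+a^{-1})\|\theta(T_0)\|_{X^4}\lesssim a .
\]
By the last two bounds of Lemma \ref{lem:S} and by Lemma \ref{lem:Y}, the norm of $\mathcal B:Z\times Z\to Z$ is at most a constant times
\begin{align*}
&\sup_{t\ge T_0}\int_0^t\Big(\nu^{-\frac12}(t-s)^{-\frac12}+a\nu^{-1}(t-s)^{\gamma-1}\Big)s^{\gamma-1}\,ds\\
&\qquad\lesssim\sup_{t\ge T_0}\Big(T_0^{\frac32}\,t^{\gamma-\frac12}+aT_0^3\,t^{2\gamma-1}\Big)=T_0^{1+\gamma}\big(1+aT_0^{1+\gamma}\big)\le2T_0^{1+\gamma},
\end{align*}
where we used $0<\gamma\le\frac12$. Thus $\|\mathcal B\|\,\|U^0\|_Z\lesssim aT_0^{1+\gamma}\le c_\gamma$. If $c_\gamma$ is small, the map $U\mapsto U^0+\mathcal B(U,U)$ is a contraction of the closed ball of radius $2\|U^0\|_Z$. Its fixed point continues the solution to $[T_0,\infty)$ and satisfies \eqref{eq:long}. \qed

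\subsection{Proof of Proposition \ref{prop:unique}}
Since $\jb\xi^{-3}\in L^p\cap L^\infty$, the bound \eqref{eq:long} shows that $\omega$ and $\theta$ are bounded in $L^2\cap L^\infty$. By Lemma \ref{lem:Y}, $\hat u$ is bounded in $L^1$. So our solution lies in the class of Remark \ref{rem:class}.

Let $(\omega',\theta')$ be another solution with the same data. Put $w=\omega'-\omega$, $\varrho=\theta'-\theta$ and $V=u'-u=K[w]$. Then $\cL w=-\dv F$ and $\cL\varrho=-\dv G$, where
\[
F=u'w+V\omega-\varrho e_1,\qquad G=u'\varrho+V\theta .
\]
Fix a bounded time interval. On it, $F$ and $G$ are bounded in $L^2$, because $u'$ and $V$ are bounded in $L^\infty$. We have $|\xi_s|e^{-Q}\lesssim(\nu(t-s))^{-1/2}$ and $|\xi_s|/|\xi_t|\le1+t-s$. So \eqref{eq:duh} and Plancherel's theorem give
\[
N(t):=\|(w,\varrho,V)(t)\|_{L^2}\le C\int_0^t(t-s)^{-\frac12}\|(F,G)(s)\|_{L^2}\,ds .
\]
In particular $N$ is bounded. Since $u'$, $\omega$ and $\theta$ are bounded in $L^\infty$, we also have $\|(F,G)\|_{L^2}\le CN$. The singular Gronwall lemma gives $N=0$. \qed

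\end{document}
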